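# On the computability of triangulations of closed manifolds presented as metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a computable Polish space which is homeomorphic to a triangulable closed manifold has a triangulation computable from the second Turing jump, and that recognising such spaces is $\Pi^0_4$-complete. The bounds are optimal in every dimension $n\ge 2$. Arithmetical bounds for surfaces, with many more jumps, were obtained by Harrison-Trainor and Melnikov (2024).

## 1 Introduction

In 1925 Radó proved that closed surfaces can be triangulated, and in 1952 Moise did the same in dimension three. Suppose that a manifold $X$ is given only as a metric space, by a dense sequence and an algorithm for the distances between its terms. We call this a *presentation*. A *triangulation* of $X$ is a homeomorphism $M\to X$, where $M$ is a finite simplicial complex. Its existence is on the face of it a $\Sigma^1_1$ statement, and it is not clear that any finite iterate of the Turing jump suffices to find one.

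For arcs and circles, Camerlo, Darji and Marcone [1] determined the Borel complexity of the homeomorphism type. Harrison-Trainor and Melnikov [10] proved that every presentation of a closed surface has an arithmetical triangulation, and that the homeomorphism problem for such presentations is arithmetical. Their argument is two-dimensional and uses some two dozen jumps. This leaves two problems: to find the optimal oracle, and to decide whether there is any arithmetical bound in dimension three and above. To our knowledge both have remained open. We prove the following.

**Theorem 1.** *Let $n\ge2$ and let $M$ be a triangulated closed $n$-manifold.*

1. *For every presentation $X$ of $M$ there is a homeomorphism $M\to X$ such that it and its inverse are $\emptyset''$-computable.*
2. *There is a presentation $X$ of $M$ such that every homeomorphism $M\to X$ computes $\emptyset''$.*
3. *The set of indices of presentations of $M$ is $\Pi^0_4$-complete. So is the set of indices of presentations of triangulable closed $n$-manifolds.*

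*For $n\ge6$, the lower bounds in 2 and 3 hold even for computably compact presentations.*

This covers all closed surfaces and $3$-manifolds, and all closed smooth or piecewise linear (PL) manifolds of higher dimension. Without triangulability we still obtain an arithmetical bound.

**Theorem 2.** *Any two presentations of a closed manifold of dimension $n\ge 2$ are related by a homeomorphism such that it and its inverse are $\emptyset^{(5)}$-computable.*

The plan of the proof comes from Neumann's work on the Fréchet distance [15]. He replaces the automorphisms of the square by pseudo-automorphisms, which an algorithm can test. He uses the mapping degree to show that their preimages have no unexpected topology, and he measures errors by the distance between graphs.

Our pseudo-homeomorphisms are the maps with small fibres. Section 3 shows by a degree count that their graphs are close to graphs of homeomorphisms. This fact is due to Ferry [6], and we derive the form we need from the $\alpha$-approximation theorem. It gives no effective bound on how small the fibres must be, and using it directly costs several jumps. Section 4 removes this loss. The point is that Ferry's theorem allows its own constants to be certified by a $\Pi^0_2$ condition on simplicial maps. Section 5 constructs the presentations for the lower bounds, and Section 6 completes the proofs.

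The passage from approximations to a homeomorphism is a back-and-forth argument of the kind used for Scott sentences (see [13]). The use of Novikov's homology spheres to force non-computable geometric quantities follows Nabutovsky [14].

## 2 Preliminaries

We refer to [4] for computable metric spaces, to [18] for computability theory, and to [17] for PL topology. Fix $n\ge2$. A *closed manifold* is compact, connected and without boundary.

A presentation is a complete metric space with a dense sequence of *special points* whose mutual distances are uniformly computable. Being the index of a presentation is a $\Pi^0_2$ property. A presentation is *computably compact* if finite $2^{-k}$-nets of special points can be computed from $k$. Recall that $\Sigma^0_{k+1}$ sets are computably enumerable (c.e.) in $\emptyset^{(k)}$. The following standard facts hold relative to any oracle.

**Proposition 3.**

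1. *A compact presentation is computably compact relative to $\emptyset'$.*
2. *On an effectively closed subset of a computably compact space, the minimum of a computable function is uniformly lower semicomputable and its maximum is uniformly upper semicomputable.*
3. *If $S$ is computably compact and $h\colon S\to X$ is a computable bijection, then $h^{-1}$ is computable, and both maps have computable moduli of uniform continuity.*

Let $\mathcal T$ be the set of finite simplicial complexes which are closed topological $n$-manifolds. A connected $n$-complex belongs to $\mathcal T$ if and only if the link of each $k$-simplex has the homology of $S^{n-k-1}$ and, for $n\ge3$, the links of vertices are simply connected. This is the Edwards–Cannon criterion [2, 9], together with the Poincaré conjecture for $n=4$. Hence $\mathcal T$ is c.e.

We realise complexes with their vertices at unit vectors and use the maximum norm. A *subdivision* means an iterated barycentric subdivision. First-order metric statements about simplicial maps between subdivisions are decidable by Tarski's theorem.

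A *$\delta$-homotopy* is one whose tracks have diameter less than $\delta$. A map $f\colon N\to S$ is a *$\delta$-equivalence* if there is $g\colon S\to N$ such that $fg$ is $\delta$-homotopic to the identity, and $gf$ is homotopic to the identity by a homotopy whose composite with $f$ is a $\delta$-homotopy.

**Theorem 4 ($\alpha$-approximation).** *Let $S$ be a closed $n$-manifold with a metric. For every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-equivalence from a closed $n$-manifold to $S$ is $\varepsilon$-close to a homeomorphism.*

This is due to Chapman and Ferry [3] for $n\ge5$. For $n=4$ it follows with Quinn's work [16], see [7]. For $n=2,3$ it is due to Jakobsche [11], given the Poincaré conjecture.

## 3 The mapping degree and maps with small fibres

Let $g\colon A\to B$ be a proper map of $n$-manifolds which are oriented over $R=\mathbb Z$ or $R=\mathbb Z/2$. The degree of $g$ over $y\in B$ is locally constant in $y$ and multiplicative. It is invariant under homotopies during which the solutions of $g(x)=y$ stay in a compact set.

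**Proposition 5.** *If $g$ has degree $\pm1$ over every point, then $g^*$ is injective on cohomology with coefficients in any $R$-module.*

*Proof.* Over each component of $B$ we have $g_*(g^*a\cap[A])=\pm\,a\cap[B]$ in locally finite homology. Apply Poincaré duality. ∎

A continuous map $g$ on a compact metric space is a *$\lambda$-map* if $g(s)\ne g(t)$ whenever $d(s,t)\ge\lambda$. The $\lambda$-maps form an open set in the uniform metric. This section proves the following form of Ferry's theorem.

**Theorem 6.** *Let $S$ be a closed $n$-manifold with a metric. For every $\varepsilon>0$ there is $\lambda>0$ with the following property. If $N$ is a closed $n$-manifold and $g\colon S\to N$ is a $\lambda$-map, then there is a homeomorphism $h\colon S\to N$ such that*
$$\forall t\in S\ \ \exists s\in S:\quad d(s,t)<\varepsilon\ \text{ and }\ h(t)=g(s).$$

The degree enters through the next lemma. It plays the part of Neumann's lemma on preimages of connected and simply connected sets.

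**Lemma 7.** *For every $\varepsilon>0$, all sufficiently small $\delta>0$ have the following property. Let $N$ be a closed $n$-manifold, and let $g\colon S\to N$ and $f\colon N\to S$ be maps with $fg$ $\delta$-homotopic to the identity. Then for all $s\in S$, every map from a sphere of dimension at most $n$ into $f^{-1}B(s,\delta)$ is null-homotopic in $f^{-1}B(s,\varepsilon)$.*

*Proof.* By compactness, if $\delta$ is small then for every $s$ there are open $n$-cells
$$B(s,\varepsilon)\supseteq U_0\supseteq U_1\supseteq\dots\supseteq U_{2n+2}\supseteq B(s,\delta)$$
such that $U_k$ contains the $\delta$-neighbourhood of $U_{k+1}$. Put $V_k=f^{-1}(U_{2k})$ and $C_k=U_{2k+1}$. Then $C_k$ is contractible and
$$g^{-1}(V_{k+1})\subseteq C_k\subseteq g^{-1}(V_k).\tag{1}$$
Since $fg\simeq\mathrm{id}$, the map $g$ has degree one modulo two. In particular it is onto, so $V_2\subseteq g(C_1)$. Let $T$ be the component of $V_1$ which contains $g(C_1)$.

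The class $g^*w_1(N)$ vanishes on $C_0\supseteq g^{-1}(V_1)$. By Proposition 5, $w_1(N)$ vanishes on $V_1$, so $T$ is orientable. Orient $T$ and $U_0$, and let $m\in\mathbb Z$ be the degree of $g\colon g^{-1}(T)\to T$. The degree of $fg$ over $s$ is $m$ times the degree of $f\colon V_2\to U_4$. It also equals $1$, because all solutions stay in $B(s,\delta)$ during the homotopy to the identity. Hence $m=\pm1$.

Next we lift the inclusion $V_2\to T$ to the universal covering $p\colon T_1\to T$. The map $g|_{C_1}$ has a lift $\tilde g$. Let $V$ be a component of $V_2$. As $p$ is regular, all components of $p^{-1}(V)$ have the same number $q$ of sheets. The map $\tilde g\colon g^{-1}(V)\to p^{-1}(V)$ is proper. For $y\in V$, the number $m$ is the sum of the degrees of $\tilde g$ over the points of $p^{-1}(y)$. Only finitely many of these are non-zero, and they are constant on components. So $m=0$ if $q$ is infinite, and $q$ divides $m$ otherwise. Therefore $q=1$, and the lift exists.

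Let $T_1\leftarrow T_2\leftarrow\cdots$ be the Whitehead tower of $T$, where $T_k$ is $k$-connected. Suppose that $V_{k+1}\to T$ lifts to $T_k$, with $1\le k<n$. The obstruction to lifting it to $T_{k+1}$ is a class $a\in H^{k+1}(V_{k+1};\pi_{k+1}T)$. By (1), $g^*a$ vanishes on $C_{k+1}$ and hence on $g^{-1}(V_{k+2})$. By Proposition 5, $a$ vanishes on $V_{k+2}$, so $V_{k+2}\to T$ lifts to $T_{k+1}$.

Thus $V_{n+1}\to T$ factors through the $n$-connected space $T_n$. This proves the lemma, since $f^{-1}B(s,\delta)\subseteq V_{n+1}$ and $T\subseteq f^{-1}B(s,\varepsilon)$. ∎

*Proof of Theorem 6.* Let $\delta_1$ be given by Theorem 4 for $\varepsilon/2$. Choose $\rho_n>\dots>\rho_0>\rho_{-1}>0$ with $3\rho_n<\min(\delta_1,\varepsilon)$, such that Lemma 7 holds for $\rho_k$ with $\delta=3\rho_{k-1}$.

We first construct an approximate left inverse, following Eilenberg [5]. Embed $S$ in a Euclidean space, with a neighbourhood retraction $r$. Cover $g(S)$ by finitely many relatively open sets $O$ whose preimages have diameter less than $\lambda$. Pick $s_O\in g^{-1}(O)$ and a subordinate partition of unity $(\varphi_O)$, and put
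$$f(y)=r\Big(\sum_O\varphi_O(y)\,s_O\Big).$$
If $\lambda$ is small, depending only on $S$ and $\rho_{-1}$, this defines $f\colon g(S)\to S$ with $fg$ $\rho_{-1}$-homotopic to the identity. It follows that $\check H^n(g(S);\mathbb Z/2)\neq0$. Proper closed subsets of $N$ have trivial top Čech cohomology, so $g(S)=N$.

Now we show that $f$ is a $\delta_1$-equivalence. As $N$ is a compact $n$-dimensional absolute neighbourhood retract, there are a finite $n$-complex $K$ and maps $\alpha\colon N\to K$, $\beta\colon K\to N$ such that $\beta\alpha$ is homotopic to the identity with arbitrarily small tracks. Subdivide $K$ so that $f\beta$ sends simplices to sets of diameter less than $\rho_{-1}$.

We build a homotopy from $\beta$ to $gf\beta$ by induction on skeleta. For a $k$-simplex $\sigma$ with a chosen vertex $v$, we require that $\sigma\times[0,1]$ be mapped into $f^{-1}B(f\beta(v),\rho_k)$. Its boundary is already mapped into $f^{-1}B(f\beta(v),3\rho_{k-1})$, so Lemma 7 provides the extension. In the resulting homotopy
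$$\mathrm{id}\simeq\beta\alpha\simeq gf\beta\alpha\simeq gf,$$
the images of the tracks under $f$ have diameter less than $3\rho_n$, provided the tracks of the first homotopy were chosen small enough.

By Theorem 4 there is a homeomorphism $h\colon S\to N$ with $h^{-1}$ $\varepsilon/2$-close to $f$. Given $t$, choose $s$ with $g(s)=h(t)$. Then $d(t,s)=d(h^{-1}g(s),s)\le\varepsilon/2+\rho_{-1}<\varepsilon$. ∎

## 4 Reduction to an arithmetical search problem

Fix $M\in\mathcal T$. We begin by certifying the constants in Theorem 6 without quantifying over homeomorphisms.

**Definition 8.** A pair $(\varepsilon,\lambda)$ of positive rationals is *admissible* for $M$ if the following holds. For every $N\in\mathcal T$, every simplicial $\lambda$-map $g$ from a subdivision of $M$ to a subdivision of $N$, and every rational $\mu>0$, there is a simplicial $\mu$-map $g'$ between subdivisions of $M$ and $N$ such that
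$$\forall t\ \exists s:\quad |s-t|\le\varepsilon/2\ \text{ and }\ |g'(t)-g(s)|<\mu .$$

**Lemma 9.**

1. *Admissibility is $\Pi^0_2$, uniformly in $M$.*
2. *For every rational $\varepsilon>0$ there is $\lambda$ such that $(\varepsilon,\lambda)$ is admissible.*
3. *Let $(\varepsilon,\lambda)$ be admissible, let $X$ be a triangulable closed $n$-manifold with a metric, and let $g\colon M\to X$ be a $\lambda$-map. For every $\zeta>0$ there is a homeomorphism $h\colon M\to X$ such that*
$$\forall t\ \exists s:\quad |s-t|\le\varepsilon\ \text{ and }\ d(h(t),g(s))<\zeta .$$

*Proof.* The first claim holds because $\mathcal T$ is c.e. and the conditions on $g$ and $g'$ are decidable.

For the second, take a rational $\lambda$ from Theorem 6 for $\varepsilon/2$. Given $g$ and $\mu$, the theorem provides a homeomorphism $h$. Any sufficiently close simplicial approximation to $h$ serves as $g'$.

For the third, uniform continuity allows us to assume that $X=N\in\mathcal T$. Choose a simplicial $\lambda$-map $g_1$ which is $\zeta/2$-close to $g$. Choose $\mu<\zeta/2$ so small that Theorem 6 applies to $\mu$-maps with error $\varepsilon/2$. Let $g'$ be given by admissibility for $g_1$ and $\mu$, and let $h$ be given by Theorem 6 for $g'$. For each $t$ there is $t'$ with $|t-t'|<\varepsilon/2$ and $h(t)=g'(t')$. There is then $s$ with $|s-t'|\le\varepsilon/2$ and $|g'(t')-g_1(s)|<\mu$. This $s$ is as required. ∎

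Now let $X$ be any presentation. A *step map* is a function $a\colon M\to X$ which takes special points as values and is constant on the open simplices of some subdivision. Its *oscillation* $\operatorname{osc}(a)$ is the largest distance between its values on a simplex and on a face of that simplex. For arbitrary functions $a,b\colon M\to X$, write $d(a,b)$ for the uniform distance and put
$$d_\varepsilon(b,a)=\sup_{|s-t|\le\varepsilon}d(b(s),a(t)),\qquad \operatorname{sep}_\lambda(b)=\inf_{|s-t|\ge\lambda}d(b(s),b(t)).$$
For step maps and rational $\varepsilon,\lambda$, these are maxima or minima of computable finite lists of distances. So they are computable.

Every continuous $h\colon M\to X$ is a uniform limit of step maps $a$, and $\operatorname{osc}(a)\le2d(a,h)$. Conversely, if $X$ is a closed manifold, then for every $\zeta>0$ each step map of sufficiently small oscillation is $\zeta$-close to a continuous map. To see this, embed $X$ in a Euclidean space, interpolate linearly between the values at the barycentres, and retract to $X$.

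For a step map $a$ and a rational $r>0$, let $\Phi_M(a,r)$ be the following statement, in which all numbers are positive rationals:

> There are $r'<r$, $\gamma$, and an admissible pair $(\varepsilon,\lambda)$, such that for every $\eta$ there is a step map $b$ with $\operatorname{osc}(b)<\eta$, $d_\varepsilon(b,a)<r'$ and $\operatorname{sep}_\lambda(b)>\gamma$.

The upper bounds in Theorem 1 rest on the next result.

**Theorem 10.** *The predicate $\Phi_M$ is $\Sigma^0_3$, uniformly in $M$ and $X$. If $X$ is a triangulable closed $n$-manifold, then $\Phi_M(a,r)$ holds if and only if there is a homeomorphism $h\colon M\to X$ with $d(h,a)<r$.*

*Proof.* After its initial existential quantifiers, $\Phi_M$ is a conjunction of two $\Pi^0_2$ conditions.

Suppose that $h$ exists. By uniform continuity there are $\varepsilon$ and $r'<r$ with $d_\varepsilon(h,a)<r'$. Choose $\lambda$ by Lemma 9.2, and choose $\gamma<\operatorname{sep}_\lambda(h)$. All step maps $b$ sufficiently close to $h$ satisfy the three inequalities.

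Conversely, assume $\Phi_M(a,r)$. Let $0<\zeta<\min(\gamma,r-r')/2$. Take $\eta$ so small that the corresponding $b$ is $\zeta$-close to a continuous map $g$. Then $\operatorname{sep}_\lambda(g)>\gamma-2\zeta>0$, so $g$ is a $\lambda$-map. Let $h$ be given by Lemma 9.3. For each $t$ and the corresponding $s$ we have
$$d(h(t),a(t))\le d(h(t),g(s))+d(g(s),b(s))+d(b(s),a(t))\le2\zeta+r'.$$
Hence $d(h,a)<r$. ∎

Call $(a',r')$ a *$k$-refinement* of $(a,r)$ if
$$r'<2^{-k},\qquad d(a,a')+r'<r,\qquad \operatorname{osc}(a')<2^{-k},\qquad \operatorname{sep}_{2^{-k}}(a')>2r',$$
and every special point is at distance at most $2^{-k}$ from a value of $a'$. This relation is decidable in $\emptyset'$.

**Lemma 11.** *Let $X$ be any presentation.*

1. *If $h\colon M\to X$ is a homeomorphism with $d(h,a)<r$, then for every $k$ there is a $k$-refinement $(a',r')$ of $(a,r)$ with $d(h,a')<r'$.*
2. *If $(a_k,r_k)$ is a $k$-refinement of $(a_{k-1},r_{k-1})$ for all $k\ge1$, then the $a_k$ converge uniformly to a homeomorphism $M\to X$ which is computable from the sequence.*

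*Proof.* For the first claim, take $r'<2^{-k}$ with $2r'<r-d(h,a)$ and $4r'<\operatorname{sep}_{2^{-k}}(h)$. Any step map $a'$ with $d(a',h)<r'/2$ will do.

For the second, note that $d(a_k,a_l)\le r_k-r_l$ for $l>k$. As $X$ is complete, there is a uniform limit $h$, and $d(h,a_k)\le r_k$. On the open star of a vertex $v$ of the subdivision belonging to $a_k$, the map $h$ stays within $2^{1-k}$ of $a_k(v)$. These stars cover $M$, so $h$ is continuous and computable from the sequence. It is injective because $\operatorname{sep}_{2^{-k}}(h)>0$ for all $k$. Its image is compact and dense, so it is a homeomorphism. ∎

## 5 Presentations which encode the second jump

Fix $M\in\mathcal T$. The lower bounds will follow from one construction.

**Theorem 12.** *There is a constant $c$ with the following property. From an index of a uniformly co-c.e. sequence of sets $C_1,C_2,\ldots\subseteq\{1,2,\dots\}$ one can compute a compact presentation $X$ such that:*

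1. *If all $C_i$ are finite, then $X$ is homeomorphic to $M$.*
2. *If $j\in C_i$, then $X$ has a subset of diameter at most $c\,4^{-i-j}$ which is not contractible within any subset of $X$ of diameter less than $4^{-i}/c$.*

*If $n\ge6$, then $X$ can be made computably compact, uniformly in the index.*

*Proof.* Identify a rational affine cube inside an $n$-simplex of $M$ with $[0,1]^n$. This changes distances by a bounded factor, which we absorb into $c$. For $i,j\ge1$ put
$$\ell=4^{-i},\qquad w=4^{-i-j},\qquad Q_{ij}=[\ell,2\ell]\times[w,2w]^{n-1}.$$
These boxes are pairwise disjoint and accumulate only on $\{x_2=0\}$. We work in $M\times c_0$ with the maximum metric, identify $M$ with $M\times\{0\}$, and call the second component the *height*.

We shall replace each $Q_{ij}$ by the image $\Delta_{ij}$ of an embedding $Q_{ij}\to Q_{ij}\times c_0$ with heights of norm at most $w$. The embedding will be the identity on $\partial Q_{ij}$. It will move points by at most $c\ell$, and by at most $cw$ if $j\notin C_i$. Put
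$$X=\Big(M\setminus\bigcup_{i,j}\operatorname{int}Q_{ij}\Big)\cup\bigcup_{i,j}\Delta_{ij}.$$
This set is compact, since the heights tend to zero. Its rational points in the first part are decidable and dense in that part.

The embeddings and the identity combine to a bijection $M\to X$. If all $C_i$ are finite, only finitely many embeddings move points by more than any given positive amount. The bijection is then a uniform limit of continuous maps, and claim 1 follows. It remains to construct $\Delta_{ij}$ so that claim 2 holds. We drop the subscripts on $Q$ and $\Delta$.

*The general case.* We use a single height coordinate. Let $u\colon Q\to[0,1]$ be a rational PL function which vanishes on $\partial Q$ and on $\{x_1\ge5\ell/4\}$, and equals $1$ at a point $z_0$. Let $F$ be the image of the embedding
$$z\mapsto\big(z+\tfrac\ell2u(z)e_1,\ w\,u(z)\big).$$
Thus $F$ has a thin finger which lies along the box.

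Enumerate a dense sequence of rational points of $F$ whose parameters $z$ are interior points with pairwise distinct second coordinates. Their projections to $Q$ are distinct interior points. If $j\in C_i$, this goes on for ever, and $\Delta=F$.

If we discover that $j\notin C_i$, only finitely many points have been listed. They lie on the graph of a rational PL function $Q\to[0,w]$ which vanishes on $\partial Q$. We let $\Delta$ be this graph and enumerate a dense subset of it from then on. In either case $\Delta$ is the closure of the points listed, and the bounds on the displacement hold.

Let $j\in C_i$. The points $(z_0+\frac\ell2e_1,w)$ and $(z_0+\frac\ell2e_1,0)$ of $F$ are at distance $w$ and have $x_1\ge3\ell/2$. The part of $F$ of positive height is open in $X$, and its frontier lies in $\{x_1\le5\ell/4\}$. A connected subset of $X$ containing both points must meet this frontier, so it has diameter at least $\ell/4$. This proves claim 2.

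*The case $n\ge6$.* By Novikov's theorem (see [8]) we can compute from $i,j$ a PL homology $(n-1)$-sphere $H$ which is simply connected if and only if $j\notin C_i$. By Kervaire's theorem [12], $H$ bounds a compact contractible PL manifold $W$. We find one by exhaustive search. Write $Q=I\times D$ with $I=[\ell,2\ell]$, and identify $D$ with a PL ball in $H$. Put
$$Z=\partial(I\times W)\setminus\operatorname{int}(I\times D).$$

Triangulate $W$ so that $D$ is a linearly triangulated full subcomplex. Let $\rho\colon W\to D$ be the map, linear on simplices, which fixes the vertices of $D$ and sends the others to the centre of $D$. Let $\iota\colon W\to c_0$ list the barycentric coordinates at the other vertices, multiplied by $w$. Then $(\rho,\iota)$ is injective. Hence $(t,z)\mapsto(t,\rho(z),\iota(z))$ embeds $Z$ in $Q\times c_0$ and fixes $\partial Z=\partial Q$. Let $\Delta$ be its image. Each $\Delta$ is a computable polyhedron within Hausdorff distance $cw$ of its box, so $X$ is computably compact.

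The double $\partial(I\times W)$ is a simply connected homology $n$-sphere, hence a PL sphere. So $Z$ is a ball, and the identity of $\partial Q$ extends to a homeomorphism $Q\to Z$. It moves points by at most $c\ell$.

If $j\notin C_i$, then $H$ is a PL sphere and $W$ is a PL ball, by the Poincaré and $h$-cobordism theorems. Thus $(W,D)\cong(D\times[0,1],D\times\{0\})$, and $Z$ becomes $(\partial Q\times[0,1])\cup(Q\times\{1\})$. Stretching a thin collar of $\partial Q$ gives a homeomorphism $Q\to Z$ which fixes $\partial Q$ and changes $t$ by at most $w$. It moves points by at most $cw$.

If $j\in C_i$, choose a loop in $H\setminus D$ which is essential in $H$, and place it at $t=3\ell/2$. Its diameter is at most $cw$. Remove from $X$ the two copies of $W$ at $t=\ell$ and $t=2\ell$. What remains maps continuously to $H/D\simeq H$, by sending $(t,z)\in Z$ to $[z]$ and everything else to the base point. So every null-homotopy of the loop meets one of the two copies of $W$. These are at distance at least $\ell/2$ from the loop, which proves claim 2. ∎

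## 6 Computability of triangulations

We can now assemble the proofs. The upper bounds hold in the following uniform form.

**Theorem 13.** *Given an index of a presentation $X$ of a triangulable closed $n$-manifold, one can compute relative to $\emptyset''$ a complex $M\in\mathcal T$, a homeomorphism $M\to X$, and its inverse. The complex may be prescribed, provided it is homeomorphic to $X$. Both index sets in Theorem 1.3 are $\Pi^0_4$.*

*Proof.* By Theorem 10, the oracle $\emptyset''$ enumerates the triples $(M,a,r)$ with $\Phi_M(a,r)$. Find one, with the prescribed $M$ if there is one. Then search successively for $k$-refinements which satisfy $\Phi_M$. Each search succeeds, by Theorem 10 and Lemma 11.1. Lemma 11.2 gives the homeomorphism, and Proposition 3.3 gives its inverse.

For an arbitrary presentation $X$, consider the following two statements.

- $(\mathrm N_M)$ Some pair $(a,r)$ satisfies $\Phi_M$.
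- $(\mathrm E_M)$ For every $k$, every pair which satisfies $\Phi_M$ has a $k$-refinement which satisfies $\Phi_M$.

The first is $\Sigma^0_3$ and the second is $\Pi^0_4$. If both hold, then $X\cong M$ by Lemma 11.2, which assumes nothing about the topology of $X$. If $X$ is a triangulable closed $n$-manifold, then $(\mathrm E_M)$ holds for every $M\in\mathcal T$, and $(\mathrm N_M)$ holds exactly when $X\cong M$.

Hence $X\cong M$ is equivalent to $(\mathrm N_M)\wedge(\mathrm E_M)$. Likewise, $X$ is a triangulable closed $n$-manifold if and only if $(\mathrm N_M)$ holds for some $M\in\mathcal T$ and $(\mathrm E_M)$ holds for all $M\in\mathcal T$. Both conditions are $\Pi^0_4$. ∎

*Proof of Theorem 1.* Only the lower bounds remain.

Cofiniteness of c.e. sets is $\Sigma^0_3$-complete [18]. So for every $\Pi^0_4$ set $A$ we can compute from $e$ a uniformly co-c.e. sequence $(C_i)$ such that $e\in A$ if and only if all $C_i$ are finite. Apply Theorem 12. If $e\in A$, then $X\cong M$. Otherwise $X$ is compact but not uniformly locally contractible, so it is not a manifold. This proves part 3.

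For part 2, let $C_i$ consist of the last stage at which the $i$-th c.e. set gains an element. Let it be empty if there is no such stage. This sequence is uniformly co-c.e., and Theorem 12 yields a presentation $X$ of $M$.

Suppose that an oracle computes a homeomorphism $M\to X$. By Proposition 3.3 it computes moduli of continuity in both directions. Since $M$ has a computable modulus of local contractibility, the oracle computes one for $X$. By Theorem 12.2 it therefore computes a bound $B(i)$ for the elements of $C_i$.

Applied to the set which gains a single element when a given machine halts, this bound decides the halting problem. Moreover, the $i$-th c.e. set is infinite if and only if it gains an element after stage $B(i)$, and this is an instance of the halting problem. So the oracle decides finiteness of c.e. sets, and hence computes $\emptyset''$.

For $n\ge6$, both arguments use the computably compact version of Theorem 12. ∎

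*Proof of Theorem 2.* Let $S$ and $X$ be the two presentations. By Proposition 3 we may regard them, relative to $\emptyset'$, as computably compact subsets of the Hilbert cube. The embeddings are given by truncated distances to the special points. Let $a$ and $b$ range over a computable dense sequence of self-maps of the cube. Define $d$, $d_\varepsilon$ and $\operatorname{sep}_\lambda$ as before, with arguments in $S$. Let $\Phi(a,r)$ be the statement
$$\exists r'<r\ \exists\varepsilon\ \forall\lambda\ \exists\gamma\ \forall\eta\ \exists b:\quad \max_{s\in S}d(b(s),X)<\eta,\quad d_\varepsilon(b,a)<r',\quad \operatorname{sep}_\lambda(b)>\gamma .$$
By Proposition 3.2 this is $\Sigma^0_5$ relative to $\emptyset'$, hence c.e. in $\emptyset^{(5)}$.

We claim that $\Phi(a,r)$ holds if and only if some homeomorphism $h\colon S\to X$ has $d(h,a)<r$. Given $h$, extend it over the cube and approximate the extension by maps $b$. Conversely, take $\lambda$ from Theorem 6 for $\varepsilon$. For small $\eta$, a neighbourhood retraction onto $X$ moves $b|_S$ by less than $\min(\gamma/2,r-r')$. The result is a $\lambda$-map $S\to X$, and Theorem 6 gives the required $h$.

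As in Lemma 11.1, the oracle $\emptyset^{(5)}$ can now find pairs $(a_k,r_k)$ which satisfy $\Phi$ and
$$r_k<2^{-k},\qquad d(a_k,a_{k+1})+r_{k+1}<r_k,\qquad \operatorname{sep}_{2^{-k}}(a_k)>2r_k .$$
The limit of the $a_k|_S$ is injective and is a uniform limit of homeomorphisms onto $X$. It is therefore a homeomorphism $S\to X$. It is $\emptyset^{(5)}$-computable, and so is its inverse by Proposition 3.3. ∎

Two questions are not settled here. We do not know whether two jumps suffice for non-triangulable manifolds. Nor have we determined the optimal oracle for computably compact presentations in dimensions $2\le n\le5$, where Theorem 1 gives only the upper bound $\emptyset''$.
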